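\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Dist}{(\G_0^\ep(\beta,\gamma))'}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Radial maximal function characterizations of Hardy spaces
on doubling spaces without reproducing formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
Let $\X$ be a metric space with a doubling measure of dimension $n$.
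We give a short, self-contained proof of the theorem of Yang and Zhou
that the radial maximal function characterizes the Hardy space $H^p(\X)$,
in its full range, which is $p\in(n/(n+1),1]$ for Lipschitz kernels.
The proof rests on Chebyshev's inequality and a geometric series. It uses no
Calder\'on reproducing formula, dyadic cubes, wavelets or covering argument,
and it needs neither reverse doubling nor infinite measure.
The same argument characterizes the localized Hardy spaces by the localized
radial maximal function alone, which removes an extra hypothesis of
Yang and Zhou for $p<1$.

\section{Introduction}\label{s1}

By a theorem of Fefferman and Stein \cite{fs}, a single approximation of the
identity suffices to recognize the elements of $H^p(\mathbb R^n)$.
We study this phenomenon in the setting of Coifman and Weiss \cite{cw1,cw2}.

\begin{defn}\label{d1.1}
A \emph{space of homogeneous type} means here a metric space $(\X,d)$ with a
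Borel regular measure $\mu$ for which the balls
$B(x,t)\equiv\{y:\ d(x,y)<t\}$ have positive finite measure and, for some
$C_1\ge1$ and $n>0$,
\begin{equation}\label{1.1}
\mu(B(x,\lambda t))\le C_1\lambda^n\mu(B(x,t))
\qquad(x\in\X,\ t>0,\ \lambda\ge1).
\end{equation}
It is an \emph{RD-space} if, in addition, there are $a,b>1$ with
$\mu(B(x,at))\ge b\,\mu(B(x,t))$ for all $x\in\X$ and $0<t<\operatorname{diam}(\X)/a$.
\end{defn}

Coifman and Weiss \cite[pp.\,641--642]{cw2} asked about radial maximal function
characterizations of Hardy spaces on such spaces. For $p$ close to $1$, these were
obtained by Uchiyama \cite{u80} on Ahlfors regular spaces and by Grafakos, Liu and
Yang \cite{gly2} on RD-spaces. Yang and Zhou \cite[Theorem 3.1]{yz} reached the
range $p\in(n/(n+1),1]$ on RD-spaces of infinite measure. Their argument starts from
the discrete Calder\'on reproducing formula of Han, M\"uller and Yang \cite{hmy}.
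That formula is a substantial theorem: it requires dyadic cubes, almost orthogonality
estimates, and the inversion of a singular integral operator on spaces of test functions.
He, Han, Li, Liu, Yang and Yuan \cite{hhllyy} removed reverse doubling for a class of
kernels with exponential decay, by means of the reproducing formulae of \cite{hlyy}.
Reproducing formulae are also central to the recent monograph \cite{zayyy}.
This suggests a first question.

\smallskip
{\it Question 1: Can the theorem of Yang and Zhou be derived directly from the
defining properties of the kernels?}
\smallskip

Reproducing formulae also affect the statements for the localized Hardy
spaces of Goldberg \cite{g}. In \cite[Theorem 3.2]{yz}, local averages of the
regularized distribution are assumed to lie in $L^p(\X)$. In \cite[Section 3]{hyy},
the radial maximal function is enlarged by suprema over cubes at the coarsest scales.
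The next question was left open in \cite[Remark 3.2(i)]{yz}.

\smallskip
{\it Question 2: For $p<1$, is the localized radial maximal function sufficient by itself?}
\smallskip

We answer both questions affirmatively, by one pointwise estimate (Theorem \ref{t3.3}).
Here is the idea. Let $f$ be a distribution and $\phi$ a H\"older function with bounded
support. Take an operator $S$ of the approximation of the identity whose scale is $2^N$
times finer than that of $\phi$. Let $F$ be the set where $|Sf|$ exceeds a level $\lambda$, and write
\begin{equation}\label{1.2}
\phi=S^*(\phi\mathbf 1_{\X\setminus F})+(\phi-S^*\phi)+S^*(\phi\mathbf 1_F).
\end{equation}
The first term is controlled by the $L^r$ average of $Sf$, since
$|Sf|\le\lambda^{1-r}|Sf|^r$ off $F$. The second is small because $\phi$ is H\"older.
The third is small because $F$ has small measure, by Chebyshev's inequality.
We cut off the last two terms and repeat. Each step gains $2^{-N\beta}$, where $\beta$ is
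the H\"older exponent, and costs $2^{Nn(1/r-1)}$. The series therefore converges for large
$N$ when $r>n/(n+\beta)$. The errors caused by the cutoffs add up to a small multiple of
the norm of $f$ as a distribution. This norm is finite by definition, so they can be absorbed.

The general strategy is due to Uchiyama \cite{u80}: approximate a test function
successively by kernels based at points where the maximal function is not large.
On $\mathbb R^n$ he treated arbitrary distributions in \cite{u86}; see also Miyachi \cite{mi}.
The idea of avoiding the set of large values belongs to these works, and absorption
arguments go back to \cite{fs}. Martini, Meda and Vallarino \cite{mmv} localized the
construction of \cite{u80}, for locally integrable functions on Ahlfors regular spaces
and $p$ near $1$. The metric space arguments of \cite{u80,gly2,mmv} select nets of points
and do not reach the full range of $p$. Our contribution is to replace that selection by
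\eqref{1.2}, which keeps the whole gain $2^{-N\beta}$, and to close the estimate in the
norm of the distribution.

Section \ref{s2} contains the definitions, Section \ref{s3} the results and Section \ref{s4}
an application to heat kernels. The proofs are in Section \ref{s5}. Apart from elementary
properties of the Bochner integral, they quote only the Hardy--Littlewood maximal theorem.

Throughout, $\X$ is as in Definition \ref{d1.1} and need not be an RD-space.
We write $A\ls B$ if $A\le CB$, where $C$ depends only on the constants in \eqref{1.1}
and Definition \ref{d2.1} and on the exponents. We write $A\sim B$ if $A\ls B\ls A$,
and $a\wedge b\equiv\min\{a,b\}$.

\section{Preliminaries}\label{s2}

For $x,y\in\X$ and $t,\gamma>0$, put $V_t(x)\equiv\mu(B(x,t))$ and
$$W_t^\gamma(x,y)\equiv\frac1{V_{t+d(x,y)}(x)}\left[\frac t{t+d(x,y)}\right]^\gamma .$$
By \eqref{1.1}, the denominator is comparable to the quantity $V_t(x)+V_{d(x,y)}(x)$
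used in \cite{hmy,yz}, so the definitions below are unaffected by this choice.
Also by \eqref{1.1}, $W_t^\gamma(x,y)\sim W_t^\gamma(y,x)$, and
$W_t^\gamma(x,y)\sim W_t^\gamma(x,y')$ if $d(y,y')\le[t+d(x,y)]/2$.
Splitting $\X$ into the sets where $2^it\le t+d(x,y)<2^{i+1}t$, $i\ge0$, gives
\begin{equation}\label{2.1}
\int_\X W_t^\gamma(y,x)\,d\mu(y)\sim\int_\X W_t^\gamma(x,y)\,d\mu(y)\ls1 .
\end{equation}

\begin{defn}\label{d2.1}
Let $\ep_1\in(0,1]$ and $\ep_2>0$. A sequence $\{S_k\}_{k\in\Z}$ of complex kernels is an
\emph{approximation of the identity of order $(\ep_1,\ep_2)$} if there is $C_2>0$ such that,
for all $k\in\Z$ and $y,z,z'\in\X$, with $t=2^{-k}$,
\begin{enumerate}
\item[(i)] $|S_k(y,z)|\le C_2W_t^{\ep_2}(y,z)$;
\item[(ii)] if $d(z,z')\le[t+d(y,z)]/2$, then
$$|S_k(y,z)-S_k(y,z')|+|S_k(z,y)-S_k(z',y)|
\le C_2\left[\frac{d(z,z')}{t+d(y,z)}\right]^{\ep_1}W_t^{\ep_2}(y,z);$$
\item[(iii)] $\int_\X S_k(y,z)\,d\mu(y)=1$.
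\end{enumerate}
\end{defn}

\begin{rem}\label{r2.1}
Every $(\ep_1,\ep_2,\ep_3)$-AOTI of \cite[Definition 2.1]{yz} satisfies these conditions.
We do not need the second difference condition or the second normalization imposed there.
\end{rem}

\begin{defn}\label{d2.2}
Let $x\in\X$, $t,\gamma>0$ and $\beta\in(0,1]$. The norm $\|\varphi\|_{\G(x,t,\beta,\gamma)}$
is the least $A$ such that $|\varphi(z)|\le AW_t^\gamma(x,z)$ for all $z$, and
$$|\varphi(z)-\varphi(z')|\le A\left[\frac{d(z,z')}{t+d(x,z)}\right]^\beta W_t^\gamma(x,z)
\quad\text{whenever } d(z,z')\le\frac{t+d(x,z)}2 .$$
\end{defn}

If $t+t'+d(x,x')\le L(t\wedge t')$, then
\begin{equation}\label{2.2}
\|\varphi\|_{\G(x,t,\beta,\gamma)}\sim\|\varphi\|_{\G(x',t',\beta,\gamma)},
\quad\text{with constants depending also on $L$.}
\end{equation}
Indeed, $t+d(x,z)$ and $t'+d(x',z)$ are comparable, and hence so are the two weights.
When $d(z,z')$ is comparable to $t+d(x,z)$, the second condition of
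Definition \ref{d2.2} follows from the first.
Thus the functions of finite norm form a Banach space $\G(\beta,\gamma)$ that does not
depend on $(x,t)$.

From now on we fix $\{S_k\}_{k\in\Z}$ as in Definition \ref{d2.1} and exponents
\begin{equation}\label{2.3}
0<\beta,\gamma<\ep<\ep_1\wedge\ep_2 .
\end{equation}
Let $\G_0^\ep(\beta,\gamma)$ be the closure of $\G(\ep,\ep)$ in $\G(\beta,\gamma)$.
The elements $f$ of its dual $\Dist$ are called distributions.
Since $\|S_k(y,\cdot)\|_{\G(y,2^{-k},\ep,\ep)}\le C_2$, we may set
$S_kf(y)\equiv\langle f,S_k(y,\cdot)\rangle$.

\begin{defn}\label{d2.3}
Let $\ell\in\Z\cup\{-\infty\}$, $f\in\Dist$ and $x\in\X$. The \emph{radial} and
\emph{grand maximal functions} are
$$S_\ell^+f(x)\equiv\sup_{k\in\Z,\,k\ge\ell}|S_kf(x)|,\qquad
G_\ell f(x)\equiv\sup|\langle f,\varphi\rangle|.$$
The last supremum runs over $\varphi\in\G_0^\ep(\beta,\gamma)$ with
$\|\varphi\|_{\G(x,t,\beta,\gamma)}\le1$ for some real $t\in(0,2^{-\ell}]$.
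The space $H^p_\ell(\X)$ consists of those $f$ for which
$\|f\|_{H^p_\ell(\X)}\equiv\|G_\ell f\|_{L^p(\X)}$ is finite.
For $\ell\in\Z$ it is the \emph{localized Hardy space}. For $\ell=-\infty$ we drop the index
and obtain the \emph{Hardy space} $H^p(\X)$.
\end{defn}

Our estimates of $G_\ell f$ are pointwise, so its $L^p$ quasi-norm may be read as an upper
integral. The bound on $S_k(y,\cdot)$ above gives at once
\begin{equation}\label{2.4}
S^+_\ell f\le C_2\,G_\ell f .
\end{equation}
Finally, let $\HL(u)(x)\equiv\sup_{t>0}V_t(x)^{-1}\int_{B(x,t)}|u|\,d\mu$.
This operator is bounded on $L^q(\X)$ for every $q>1$; see \cite{cw1}.

\section{Main results}\label{s3}

We begin with the global characterization. By Remark \ref{r2.1}, it contains
\cite[Theorem 3.1]{yz}, with the same ranges of all parameters.

\begin{thm}\label{t3.1}
Let $\{S_k\}_{k\in\Z}$ be an approximation of the identity of order $(\ep_1,\ep_2)$.
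Let $\ep\in(0,\ep_1\wedge\ep_2)$, $p\in(n/(n+\ep),1]$ and $\beta,\gamma\in(n(1/p-1),\ep)$.
A distribution $f\in\Dist$ belongs to $H^p(\X)$ if and only if $S^+f\in L^p(\X)$, and
$$\|f\|_{H^p(\X)}\sim\|S^+f\|_{L^p(\X)}.$$
\end{thm}

Let $H^p_{\rm at}(\X)$ be the atomic Hardy space of Coifman and Weiss \cite{cw2}.
On an RD-space with $\mu(\X)=\infty$, and for the exponents above,
$H^p_{\rm at}(\X)=H^p(\X)$ with equivalent quasi-norms \cite[Theorem 4.16]{gly1}.
As in \cite{yz}, this identification yields the following corollary. It is used nowhere else.

\begin{cor}\label{c3.1}
In Theorem \ref{t3.1}, let $\X$ be an RD-space with $\mu(\X)=\infty$.
Then $f\in H^p_{\rm at}(\X)$ if and only if $S^+f\in L^p(\X)$, and
$\|f\|_{H^p_{\rm at}(\X)}\sim\|S^+f\|_{L^p(\X)}$.
\end{cor}

The localized statement has exactly the same form.

\begin{thm}\label{t3.2}
Under the assumptions of Theorem \ref{t3.1}, let $\ell\in\Z$. A distribution $f\in\Dist$
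belongs to $H^p_\ell(\X)$ if and only if $S_\ell^+f\in L^p(\X)$. Moreover,
$\|f\|_{H^p_\ell(\X)}\sim\|S_\ell^+f\|_{L^p(\X)}$ uniformly in $\ell$.
\end{thm}

Both theorems follow from the next estimate.

\begin{thm}\label{t3.3}
Assume \eqref{2.3}, and let $r\in(0,1]$ satisfy $\sigma\equiv n(1/r-1)<\beta\wedge\gamma$.
Then, for all $\ell\in\Z\cup\{-\infty\}$, $f\in\Dist$ and $x\in\X$,
$$G_\ell f(x)\ls\sup_{k\in\Z,\,k\ge\ell}\bigl[\HL(|S_kf|^r)(x)\bigr]^{1/r}.$$
\end{thm}

\begin{rem}\label{r3.1}
The extra hypothesis in \cite[Theorem 3.2]{yz} asks that the average of $|S_kf|$ over
$B(x,a2^{-k})$ belong to $L^p(\X)$ as a function of $x$. By \eqref{2.2}, this average is at most
a constant multiple of $G_kf(x)$, and $G_kf\sim G_\ell f$ with constants depending on $k-\ell$.
So Theorem \ref{t3.2} shows that the hypothesis holds automatically when $S_\ell^+f\in L^p(\X)$.
\end{rem}

\section{An application to heat kernels}\label{s4}

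Let $\{T_t\}_{t>0}$ be symmetric kernels on $\X$ with $\int_\X T_t(y,z)\,d\mu(y)=1$.
Suppose that, for some $C,c>0$ and $\delta\in(0,1]$,
\begin{equation}\label{4.1}
|T_t(y,z)|\le\frac{Ce^{-cd(y,z)^2/t}}{V_{\sqrt t}(y)},\qquad
|T_t(y,z)-T_t(y,z')|\le\frac C{V_{\sqrt t}(y)}\left[\frac{d(z,z')}{\sqrt t}\right]^\delta .
\end{equation}
An example is the heat kernel of a complete connected Riemannian manifold with the doubling
property and the scaled Poincar\'e inequality; see \cite{sc} and \cite[Section 4]{yz}.

\begin{prop}\label{p4.1}
Let $p\in(n/(n+\delta),1]$ and $n(1/p-1)<\beta,\gamma<\ep<\delta$.
For all $\ell\in\Z\cup\{-\infty\}$ and $f\in\Dist$,
$$\|f\|_{H^p_\ell(\X)}\sim\Bigl\|\sup_{0<t\le4^{-\ell}}|T_tf|\Bigr\|_{L^p(\X)},$$
with constants independent of $f$ and $\ell$.
\end{prop}

\begin{proof}
Fix $\ep_1\in(\ep,\delta)$. Take a weighted geometric mean of the two bounds that \eqref{4.1}
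gives for $|T_t(y,z)-T_t(y,z')|$. Together with \eqref{1.1}, this shows that $T_t$ satisfies
(i) and (ii) of Definition \ref{d2.1} at scale $\sqrt t$, with $\ep_2=1$.
Hence $S_k\equiv T_{4^{-k}}$ is an approximation of the identity, and
$S^+_\ell f\le\sup_{0<t\le4^{-\ell}}|T_tf|\ls G_\ell f$.
Now apply Theorems \ref{t3.1} and \ref{t3.2}.
\end{proof}

For $\ell\in\Z$, this dispenses with the averaging term in the localized heat maximal function
of \cite[Section 4]{yz}. Related characterizations for semigroups generated by
self-adjoint operators were proved by other methods in \cite{bdl}.

\section{Proofs of main theorems}\label{s5}

We first justify the passage from $S_k$ to its transpose
$S_k^*g(z)\equiv\int_\X g(y)S_k(y,z)\,d\mu(y)$.

\begin{lem}\label{l5.1}
Let $f\in\Dist$ and $k\in\Z$. Then $S_kf$ is continuous. If $g$ is a bounded Borel function
with bounded support, then $S_k^*g\in\G(\ep,\ep)$ and
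$\langle f,S_k^*g\rangle=\int_\X g\,S_kf\,d\mu$.
\end{lem}

\begin{proof}
Let $t=2^{-k}$, $\theta\equiv d(y,y')/t\le1/2$ and $D\equiv S_k(y,\cdot)-S_k(y',\cdot)$.
Regularity in the first variable gives $|D(z)|\ls\theta^{\ep_1}W_t^\ep(y,z)$.
If $\eta\equiv d(z,z')/[t+d(y,z)]\le1/2$, then
$$|D(z)-D(z')|\ls(\theta\wedge\eta)^{\ep_1}W_t^\ep(y,z)
\le\theta^{\ep_1-\ep}\eta^\ep\,W_t^\ep(y,z).$$
For $\eta\ge\theta/2$ this follows from the bound on $|D|$. For $\eta<\theta/2$ it follows from
regularity in the second variable, applied to each term of $D$.

So $y\mapsto S_k(y,\cdot)$ is continuous from $\X$ into $\G(\ep,\ep)$. It is bounded on bounded
sets by \eqref{2.2}, and $\X$ is separable by \eqref{1.1}. Therefore
$\int_\X g(y)S_k(y,\cdot)\,d\mu(y)$ exists as a Bochner integral in $\G(\ep,\ep)$.
Point evaluations and $f$ are bounded functionals on this space, so they commute with the integral.
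\end{proof}

Next we normalize Theorem \ref{t3.3}. Fix $f$ and $x$. By \eqref{2.2}, it is enough to
consider radii $t=2^{-\ell'}$ with integers $\ell'\ge\ell$ in the definition of $G_\ell f(x)$.
Replacing $d$ by $2^{\ell'}d$ and $S_k$ by $S_{k+\ell'}$ changes no constant, so we may take $\ell'=0$.
Put $B_j\equiv B(x,2^j)$, $v_j\equiv\mu(B_j)$ and
$$K\equiv\sup\bigl\{|\langle f,\varphi\rangle|:\
\varphi\in\G(\ep,\ep),\ \|\varphi\|_{\G(x,1,\beta,\gamma)}\le1\bigr\}.$$
By density, $K$ is the norm of $f$ as a functional on $\G_0^\ep(\beta,\gamma)$.
\emph{In particular, $K<\infty$.} Let $M\in(0,\infty)$ be any number such that
\begin{equation}\label{5.1}
\int_{B_j}|S_kf|^r\,d\mu\le M^rv_j\qquad\text{for all integers } j,k\ge0 .
\end{equation}
Theorem \ref{t3.3} will follow once we show that $K\ls M$.

We work with unweighted H\"older norms. For $\alpha\in\{\beta,\ep\}$ and $s>0$, let
$$[\phi]_\alpha\equiv\sup_{z\ne z'}\frac{|\phi(z)-\phi(z')|}{d(z,z')^\alpha},\qquad
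\|\phi\|_{\alpha,s}\equiv\|\phi\|_\infty+s^\alpha[\phi]_\alpha .$$
Then
\begin{equation}\label{5.2}
\|\phi\|_{\beta,s}\le3\|\phi\|_{\ep,s},\qquad
\|\phi\|_{\alpha,s}\le\|\phi\|_{\alpha,s'}\le(s'/s)^\alpha\|\phi\|_{\alpha,s}\quad(s\le s').
\end{equation}
For $j\ge0$, let $\CC_j$ be the set of functions $\phi$ that vanish outside $B_j$ and have
$\|\phi\|_{\ep,1}<\infty$. Define
$$h_j(z)\equiv1\wedge\max\{0,\,2-2^{1-j}d(x,z)\},\qquad
\chi_0\equiv h_0,\qquad\chi_j\equiv h_j-h_{j-1}\quad(j\ge1).$$
These functions take values in $[0,1]$, vanish outside $B_j$ and are $8\cdot2^{-j}$-Lipschitz.
Moreover, $h_j=1$ on $B_{j-1}$, $\sum_j\chi_j=1$, and $\chi_j=0$ on $B_{j-2}$ for $j\ge1$.

\begin{lem}\label{l5.2}
Let $(\alpha,\kappa)$ be $(\beta,\gamma)$ or $(\ep,\ep)$.

{\rm(i)} Let $\chi:\X\to[0,1]$ be $(8/s)$-Lipschitz. Suppose that $|\psi(z)|\le a$ and
$|\psi(z)-\psi(z')|\le a[d(z,z')/s]^\alpha$ whenever $\chi(z)\ne0$ and $d(z,z')\le s/16$.
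Then $\|\chi\psi\|_{\alpha,s}\ls a$.

{\rm(ii)} For $j\ge0$, $\phi\in\CC_j$ and $\varphi\in\G(\ep,\ep)$,
$$\|\phi\|_{\G(x,1,\alpha,\kappa)}\ls2^{j\kappa}v_j\|\phi\|_{\alpha,2^j},\qquad
2^{j\kappa}v_j\|\chi_j\varphi\|_{\alpha,2^j}\ls\|\varphi\|_{\G(x,1,\alpha,\kappa)}.$$

{\rm(iii)} For $\varphi\in\G(\ep,\ep)$, we have $\chi_j\varphi\in\CC_j$ and
$\langle f,\varphi\rangle=\sum_{j\ge0}\langle f,\chi_j\varphi\rangle$.
\end{lem}

\begin{proof}
(i) Clearly $\|\chi\psi\|_\infty\le a$, which also handles the increments with $d(z,z')>s/16$.
For the others we may assume $\chi(z)\ne0$ by symmetry, and then
$$|\chi(z)\psi(z)-\chi(z')\psi(z')|\le|\chi(z)-\chi(z')||\psi(z)|+|\psi(z)-\psi(z')|
\le9a[d(z,z')/s]^\alpha .$$

(ii) Put $\rho(z)\equiv1+d(x,z)$. If $d(z,z')\le\rho(z)/2$ and one of $z,z'$ lies in $B_j$,
then $\rho(z)\le2^{j+2}$, and so $2^{j\kappa}v_jW_1^\kappa(x,z)\gtrsim1$.
This gives the first inequality. If $\chi_j(z)\ne0$, then $2^{j-2}\le\rho(z)\le2^{j+1}$, and so
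$2^{j\kappa}v_jW_1^\kappa(x,z)\sim1$. The second inequality now follows from (i) with $s=2^j$.

(iii) By (ii) and \eqref{5.2}, $\chi_j\varphi\in\CC_j\subset\G(\ep,\ep)$ and
$\|\chi_j\varphi\|_{\G(x,1,\beta,\gamma)}\ls2^{-j(\ep-\gamma)}\|\varphi\|_{\G(x,1,\ep,\ep)}$.
Hence $\sum_j\chi_j\varphi$ converges in $\G_0^\ep(\beta,\gamma)$, and its pointwise sum is $\varphi$.
\end{proof}

In particular,
\begin{equation}\label{5.3}
|\langle f,\phi\rangle|\ls K\,2^{j\gamma}v_j\|\phi\|_{\beta,2^j}\qquad(\phi\in\CC_j).
\end{equation}
The next lemma carries out the step \eqref{1.2}. Its constant $C_3$, like all implicit
constants below, is independent of $f$, $x$, $j$, $k$ and $N$.

\begin{lem}\label{l5.3}
Let $j,k\ge0$ and $N\ge1$ be integers, and put $A_N\equiv2^{N(n+1)(1/r-1)}$.
For each $\phi\in\CC_j$ there is $\widetilde\phi\in\CC_{j+2}$ such that
\begin{gather}
\|\widetilde\phi\|_{\alpha,2^{-k-N}}\le C_32^{-N\alpha}\|\phi\|_{\alpha,2^{-k}}
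\quad\text{for both $\alpha=\beta$ and $\alpha=\ep$},\label{5.4}\\
|\langle f,\phi-\widetilde\phi\rangle|
\ls\bigl[A_N2^{(j+k)\sigma}M+2^{-N\ep}K\bigr]\,v_j\|\phi\|_\infty .\label{5.5}
\end{gather}
\end{lem}

\begin{proof}
Write $S\equiv S_{k+N}$ and $\tau\equiv2^{-k-N}$. Define $\lambda>0$ by
$\lambda^r=2^N(2^j/\tau)^nM^r$, and set
$$F\equiv\{y\in B_j:\ |Sf(y)|>\lambda\},\qquad g\equiv\phi\mathbf 1_{B_j\setminus F},\qquad
\psi\equiv\phi-S^*g,\qquad\widetilde\phi\equiv h_{j+2}\psi .$$
Chebyshev's inequality and \eqref{5.1} give $\mu(F)\le2^{-N}(\tau/2^j)^nv_j$.
For $y\in B_j$ we have $B_j\subset B(y,2^{j+1})$, so $(\tau/2^j)^nv_j\ls V_\tau(y)$. Hence
\begin{equation}\label{5.6}
\int_F\frac{d\mu(y)}{V_\tau(y)}\ls2^{-N}.
\end{equation}

We first prove \eqref{5.4}. Since $\int_\X S(y,\cdot)\,d\mu(y)=1$,
\begin{align*}
\psi(z)&=\int_\X S(y,z)u_z(y)\,d\mu(y),\qquad\text{where }
u_z(y)\equiv\phi(z)-\phi(y)+\phi(y)\mathbf 1_F(y),\\
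\psi(z)-\psi(z')&=\phi(z)-\phi(z')+\int_\X[S(y,z)-S(y,z')]u_z(y)\,d\mu(y).
\end{align*}
Note that $W_\tau^{\ep_2}(y,z)\,d(y,z)^\alpha\le\tau^\alpha W_\tau^{\ep_2-\alpha}(y,z)$ and
$W_\tau^{\ep_2}(y,z)\le1/V_\tau(y)$. So \eqref{2.1} and \eqref{5.6} yield
$$\int_\X W_\tau^{\ep_2}(y,z)|u_z(y)|\,d\mu(y)\ls\tau^\alpha[\phi]_\alpha+2^{-N}\|\phi\|_\infty
\equiv a .$$
By (i) and (ii) of Definition \ref{d2.1}, it follows that $|\psi(z)|\ls a$, and that
$|\psi(z)-\psi(z')|\ls a[d(z,z')/\tau]^\alpha$ when $d(z,z')\le\tau/2$.
Since $a\le2^{-N\alpha}\|\phi\|_{\alpha,2^{-k}}$, Lemma \ref{l5.2}(i) with $\chi=h_{j+2}$ and
$s=\tau$ gives \eqref{5.4}. In particular, $\widetilde\phi\in\CC_{j+2}$.

We turn to \eqref{5.5}. As $h_{j+2}\phi=\phi$, we have $\phi-\widetilde\phi=h_{j+2}S^*g$.
By Lemmas \ref{l5.1} and \ref{l5.2}(iii),
\begin{equation}\label{5.7}
\langle f,\phi-\widetilde\phi\rangle
=\int_{B_j\setminus F}\phi\,Sf\,d\mu-\sum_{i\ge j+3}\langle f,\chi_iS^*g\rangle .
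\end{equation}
On $B_j\setminus F$ we have $|Sf|\le\lambda^{1-r}|Sf|^r$. By \eqref{5.1}, the modulus of the
integral is at most
$$\lambda^{1-r}M^rv_j\|\phi\|_\infty=A_N2^{(j+k)\sigma}Mv_j\|\phi\|_\infty .$$
Now let $i\ge j+3$, $y\in B_j$ and $\chi_i(z)\ne0$. Then $d(y,z)\ge2^{i-3}$ and
$v_i\ls V_{2^{i-3}}(y)$. Therefore $|S(y,z)|\ls(\tau2^{-i})^\ep/v_i$ and
$$|S(y,z)-S(y,z')|\ls[d(z,z')/2^i]^\beta(\tau2^{-i})^\ep/v_i\qquad\text{if } d(z,z')\le2^{i-4}.$$
Integrate these bounds against $|g|$ and apply Lemma \ref{l5.2}(i) with $s=2^i$. This gives
$v_i\|\chi_iS^*g\|_{\beta,2^i}\ls(\tau2^{-i})^\ep v_j\|\phi\|_\infty$.
By \eqref{5.3}, the modulus of the sum in \eqref{5.7} is at most a constant times
$$K\tau^\ep v_j\|\phi\|_\infty\sum_{i\ge0}2^{-i(\ep-\gamma)}\ls2^{-N\ep}Kv_j\|\phi\|_\infty .$$
This proves \eqref{5.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.3}]
Since $\sigma<\beta<\ep$, every sufficiently large $N$ satisfies
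\begin{equation}\label{5.8}
C_34^{n+2}\,2^{-N[(\beta-\sigma)\wedge(\ep-\beta)]}\le1/2 .
\end{equation}
Take such an $N$ and let $\phi_0\in\CC_j$. Given $\phi_m\in\CC_{j+2m}$, apply Lemma \ref{l5.3}
with $(j+2m,mN)$ in place of $(j,k)$, and put $\phi_{m+1}\equiv\widetilde{\phi_m}$.
By \eqref{5.4} and \eqref{1.1},
$$\|\phi_m\|_{\alpha,2^{-mN}}\le(C_32^{-N\alpha})^m\|\phi_0\|_{\alpha,1}
\quad(\alpha=\beta,\ep),\qquad v_{j+2m}\le C_14^{mn}v_j .$$
The case $\alpha=\ep$ shows that the remainders disappear. Indeed, by \eqref{5.3}, \eqref{5.2}
and \eqref{5.8},
$$|\langle f,\phi_m\rangle|
\ls K2^{(j+2m)\gamma}v_{j+2m}2^{(j+2m+mN)\beta}\|\phi_m\|_{\ep,2^{-mN}}
\ls2^{-m}K4^jv_j\|\phi_0\|_{\ep,1},$$
which tends to $0$ as $m\to\infty$. The case $\alpha=\beta$, together with \eqref{5.5}
and \eqref{5.8}, then gives
\begin{align*}
|\langle f,\phi_0\rangle|&\le\sum_{m\ge0}|\langle f,\phi_m-\phi_{m+1}\rangle|\\
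&\ls\sum_{m\ge0}\bigl[C_34^{n+\sigma}2^{-N(\beta-\sigma)}\bigr]^m
\bigl[A_N2^{j\sigma}M+2^{-N\ep}K\bigr]v_j\|\phi_0\|_{\beta,1}\\
&\ls\bigl[A_N2^{j\sigma}M+2^{-N\ep}K\bigr]v_j\|\phi_0\|_{\beta,1}.
\end{align*}

Now let $\varphi\in\G(\ep,\ep)$ with $\|\varphi\|_{\G(x,1,\beta,\gamma)}\le1$, and take
$\phi_0=\chi_j\varphi$. By Lemma \ref{l5.2}(ii) and \eqref{5.2},
$v_j\|\chi_j\varphi\|_{\beta,1}\ls2^{-j\gamma}$.
We sum over $j$, using Lemma \ref{l5.2}(iii) and $\sigma<\gamma$, and take the supremum
over $\varphi$. The result is
$$K\le C_4A_NM+C_42^{-N\ep}K,$$
with $C_4$ independent of $N$. Fix $N$ satisfying \eqref{5.8} and $C_42^{-N\ep}\le1/2$.
Since $K<\infty$, we conclude that $K\le2C_4A_NM$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t3.1} and \ref{t3.2}]
Let $\ell\in\Z\cup\{-\infty\}$. Since $n(1/p-1)<\beta\wedge\gamma$, there is $r\in(0,p)$ with
$n(1/r-1)<\beta\wedge\gamma$. By \eqref{2.4}, Theorem \ref{t3.3} and the boundedness of $\HL$
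on $L^{p/r}(\X)$,
$$\|S_\ell^+f\|_{L^p(\X)}\ls\|G_\ell f\|_{L^p(\X)}
\ls\bigl\|\HL([S_\ell^+f]^r)\bigr\|_{L^{p/r}(\X)}^{1/r}\ls\|S_\ell^+f\|_{L^p(\X)}$$
for every $f\in\Dist$, with constants independent of $\ell$.
The case $\ell=-\infty$ is Theorem \ref{t3.1}, and the case $\ell\in\Z$ is Theorem \ref{t3.2}.
\end{proof}

\end{document}
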